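\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\grt{\mathfrak{t}}
\newcommand\grs{\mathfrak{s}}
\newcommand\grk{\mathfrak{k}}
\newcommand\grm{\mathfrak{m}}
\newcommand\calC{\mathcal{C}}
\newcommand\calH{\mathcal{H}}
\newcommand\calL{\mathcal{L}}
\newcommand\calN{\mathcal{N}}
\newcommand\tet{\theta}
\newcommand\eps{\varepsilon}
\newcommand\pH{{}^p\!H}
\newcommand\git{/\!\!/}
\newcommand\bev{b^{\mathrm{ev}}}
\DeclareMathOperator{\Tr}{Tr}

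\begin{document}

\title[Hamiltonian $T$-spaces with involution]{Hamiltonian $T$-spaces with involution:\\ singular reductions and a sharp lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a $k$-dimensional torus act, with finite kernel and with a moment map $\mu$, on a compact symplectic manifold $M$, and let $\tet$ be a symplectic involution which changes the sign of $\mu$. When $0$ is a regular value, Alesker and Braverman expressed the character of $\tet$ on $H^*(M)$ through the symplectic reduction. We prove a formula which needs no assumption on the zero level, and we determine exactly when their formula remains true with intersection cohomology. Whenever it does, we show that the even Betti numbers of $M$ add up to at least $2^k$, with equality only for a product of $k$ two-spheres. This carries the bound of B\'ar\'any--Lov\'asz and Stanley from toric manifolds to actions of tori of any dimension.
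\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In \cite{AB}, S.~Alesker and M.~Braverman studied a compact symplectic manifold $M$ with a Hamiltonian action of a $k$-dimensional torus $T$ and a symplectic involution $\tet$ which changes the sign of the moment map $\mu$. For an operator $g$ on a graded space $E$ write $\chi_g(E)=\sum_i t^i\Tr g|_{E^i}$. Their theorem says that
\begin{equation}\label{E:AB}
 \chi_\tet\big(H^*(M)\big)\ =\ (1+t^2)^k\,\chi_\tet\big(H^*(M_0)\big),\qquad M_0=\mu^{-1}(0)/T,
\end{equation}
provided that $0$ is a regular value of $\mu$. For toric $M$ this is the identity from which R.~Stanley \cite{Stanley} deduced the inequalities $b_{2i}(M)\ge\binom ki$. The sum of these inequalities is the bound of I.~B\'ar\'any and L.~Lov\'asz \cite{BL}: a centrally symmetric simple $k$-polytope has at least $2^k$ vertices.

In this paper we strengthen the theorem of \cite{AB} in two directions.

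First, we remove the regularity assumption. It is suggested in \cite[Remark~2.3.c]{AB} that intersection cohomology should make this possible. It is not enough to replace $H^*(M_0)$ by $IH^*(M_0)$: the resulting formula fails for the flags in $\CC^3$. The correct formula (cf.\ Theorem~\ref{T:main}) has one explicit term for each $\tet$-invariant component of the fixed set of a subtorus. The additional terms never add up to zero. Hence \eqref{E:AB} holds with intersection cohomology if and only if $M$ itself is the only such component. We also give a version for an arbitrary finite group of symmetries.

Second, we extend the lower bound to non-toric manifolds. Formula \eqref{E:AB} does not give it directly, since the traces on $H^*(M_0)$ may be negative, and in fact the inequalities $b_{2i}\ge\binom ki$ become false. We prove that their sum remains true and that products of spheres are the only extremal cases (cf.\ Theorem~\ref{T:bound}).

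As in \cite{AB}, the character formula starts from Kirwan's Morse theory for $|\mu|^2$. The main step is to split $H^*_T(\mu^{-1}(0))$ into intersection cohomology groups, compatibly with the symmetries. Intersection cohomology of quotients was studied by Kirwan \cite{Kirwan86} for projective varieties, by Lerman and Tolman \cite{LT} for circle actions, and by Kiem and Woolf \cite{KW} under a balancing condition on the weights. For smooth algebraic stacks with symmetric weights, splittings of this kind are the cohomological integrality theorems of \cite{Hen,BDIKP,HK}. We need a statement for symplectic manifolds with arbitrary weights, and we prove it by adapting an approximation argument of Kinjo \cite{Kinjo}. For other finite symmetries of toric varieties see \cite{Stem,Campo}.

For the lower bound we regard $1+\tet$ as a differential on a mod $2$ reduction of the equivariant cohomology of a suitable submanifold. We then use the integral formality theorem of Bai and Pomerleano \cite{BP} and the inequality by which VandeBogert \cite{V} proved Carlsson's conjecture at the prime $2$. The case of equality uses our character formula as well.

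\subsection*{Contents}
Section~\ref{S:main} states the results and derives the character formula from Proposition~\ref{P:zero}.

Section~\ref{S:Ex} contains examples. Among them is the flag variety with the action of the full torus, to which \eqref{E:AB} does not apply.

Proposition~\ref{P:zero} is proven in Section~\ref{S:zero}, and the lower bound in Section~\ref{S:bound}.

\section{Main theorems}\label{S:main}

\subsection{}\label{SS:setting}
Let a $k$-dimensional torus $T$, $k\ge1$, act with finite kernel on a compact connected symplectic manifold $(M,\omega)$, with a moment map $\mu:M\to\grt^*$. Let $\tet$ be an involution of $M$ satisfying
\[
 \tet^*\omega=\omega,\qquad \tet(s\cdot x)=s^{-1}\cdot\tet(x)\quad (s\in T,\ x\in M),\qquad \mu\circ\tet=-\mu .
\]
Coefficients are complex unless indicated. We denote by $IH^*$ the middle perversity intersection cohomology, graded so as to start in degree $0$.

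By a \emph{wall} we mean a connected component $F$ of the fixed set of a subtorus of $T$. The trivial subtorus is allowed, so $M$ is a wall. Let $T_F$ be the largest subtorus acting trivially on $F$, and set
\[
 r_F=k-\dim T_F,\qquad F_0=\big(F\cap\mu^{-1}(0)\big)/T .
\]
The image $\mu(F)$ is a convex polytope of dimension $r_F$, cf.\ \cite{Atiyah}. We shall see that the real codimension of a $\tet$-invariant wall is divisible by $4$. We denote it by $4c_F$.

\begin{Thm}\label{T:main}
Whether or not $0$ is a regular value of $\mu$,
\begin{equation}\label{E:main}
 \chi_\tet\big(H^*(M)\big)\ =\ \sum_{F}\ (-t^2)^{c_F}\,(1+t^2)^{r_F}\,\chi_\tet\big(IH^*(F_0)\big),
\end{equation}
where $F$ runs over the $\tet$-invariant walls.
\end{Thm}

We call $\tet$ \emph{wall-free} if it preserves no wall other than $M$. This holds when $0$ is a regular value. Indeed, an invariant wall meets $\mu^{-1}(0)$ by convexity, and a wall $F\ne M$ consists of critical points of $\mu$. Thus \eqref{E:main} contains \eqref{E:AB}.

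\begin{Cor}\label{C:iff}
The equality $\chi_\tet(H^*(M))=(1+t^2)^k\chi_\tet(IH^*(M_0))$ holds if and only if $\tet$ is wall-free. Otherwise it first fails in degree $2c$, where $4c$ is the least codimension of an invariant wall different from $M$.
\end{Cor}

Let $\bev(M)=\sum_i\dim H^{2i}(M)$.

\begin{Thm}\label{T:bound}
Suppose that $\tet$ is wall-free; for instance, that $0$ is a regular value of $\mu$. Then
\[
 \bev(M)\ \ge\ 2^k .
\]
In particular, $T$ has at least $2^k$ fixed points. Moreover, $\bev(M)=2^k$ if and only if $M$ is equivariantly symplectomorphic to a product of $k$ two-spheres, on which $T$ acts through a finite covering of the torus of rotations.
\end{Thm}

\begin{Rem}
a. \ Being wall-free is weaker than regularity. An example is the diagonal circle action on the product of two equal spheres, with $\tet$ acting on each factor by a half-turn exchanging the poles.

b. \ Theorem~\ref{T:bound} needs a hypothesis. On $\CC P^{2k-1}$, with the weights $\pm e_1,\dots,\pm e_k$ interchanged by $\tet$, we have $\bev=2k$.

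c. \ Throughout the paper $M$ is smooth. The extensions to singular $M$ mentioned in \cite[Remark~2.3]{AB} are not treated here.
\end{Rem}

\subsection{Action of a finite group on the equivariant cohomology}\label{SS:group}
Theorem~\ref{T:main} is best proven in a wider setting. Let $G$ be a compact Lie group with identity component $T$, and put $\Gamma=G/T$. Let $G$ act symplectically on a compact connected $M$, with a $G$-equivariant moment map $\mu$. The kernel of the action is now arbitrary. Taking $EG$ as a model for $ET$, we get an action of $\Gamma$ on the $T$-equivariant cohomology of any $G$-space.

For a torus $S$ we identify $H^*(BS)$ with the polynomial ring $\CC[\grs]$, linear forms having degree $2$. Given a finite list $A$ of weights of $S$, let $J(A)\subset\CC[\grs]$ be the ideal generated by the products
\[
 \prod_{a\in A,\ a(\xi)\le0}a,\qquad \xi\in\grs .
\]
An empty product equals $1$. For a wall $F$, let $A_F$ be the list of weights of $T_F$ on the normal bundle of $F$. Our sign convention is that a unitary representation with weights $a_i$ has the moment map $\frac12\sum|z_i|^2a_i$.

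\begin{Prop}\label{P:zero}
There is an isomorphism of graded $\Gamma$-modules
\[
 H^*_T\big(\mu^{-1}(0)\big)\ \simeq\ \bigoplus_F\ J(A_F)\otimes IH^*(F_0),
\]
where $F$ runs over the walls such that $0$ lies in the relative interior of $\mu(F)$. An element $g$ acts on the right hand side through the induced maps $\grt_F\to\grt_{gF}$ and $F_0\to(gF)_0$. For each of these walls $IH^0(F_0)=\CC$.
\end{Prop}

Identify $\grt$ with $\grt^*$ by a $G$-invariant scalar product. The affine hull of $\mu(F)$ is a translate of $\grt_F^\perp$, so it meets $\grt_F$ in a single point $\beta_F$. Call $F$ \emph{admissible} if $\beta_F$ lies in the relative interior of $\mu(F)$, and then put $F_{\rm red}=(F\cap\mu^{-1}(\beta_F))/T$. Let $A^0_F$ be the list of those $a\in A_F$ with $a(\beta_F)=0$, and let $d_F$ be the number of those with $a(\beta_F)<0$.

\begin{Thm}\label{T:group}
There is an isomorphism of graded $\Gamma$-modules
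\[
 H^*(M)\otimes\CC[\grt]\ \simeq\ \bigoplus_{F\ \mathrm{admissible}} J(A^0_F)\otimes IH^{*-2d_F}(F_{\rm red}).
\]
\end{Thm}

\begin{proof}
The restriction $H^*_T(M)\to H^*(M)$ is onto \cite[Pr.~5.8]{Kirwan84}. Choosing a $\Gamma$-equivariant section, we identify the left hand side with $H^*_T(M)$.

We recall the following facts from \cite[\S\S3--5]{Kirwan84}. The critical set of $|\mu|^2$ is a finite disjoint union of sets $C=N\cap\mu^{-1}(\beta)$, where $\beta\in\grt$ and $N$ is a component of the zero set of the vector field generated by $\beta$. For an invariant compatible metric, the stable set of $C$ is a submanifold with the same equivariant cohomology as $C$. Along $C$ its normal bundle is the complex bundle formed by the normal directions to $N$ on which $\beta$ is negative. Denote its rank by $d(C)$. The equivariant Thom--Gysin sequences of this stratification break into short exact sequences.

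Take the metric $G$-invariant. Then $G$ permutes the strata and preserves the orientations of their normal bundles. Filtering by the critical values we obtain
\[
 H^*_T(M)\ \simeq\ \bigoplus_C H_T^{*-2d(C)}(C)
\]
as $\Gamma$-modules. Apply Proposition~\ref{P:zero} to $N$, with the moment map $\mu-\beta$ and the stabilizer of $(\beta,N)$ in $G$. The summands correspond to the walls $F\subset N$ with $\beta$ in the relative interior of $\mu(F)$. For such a wall $\beta\in\grt_F$, so $\beta=\beta_F$. Its normal weights in $N$ form the list $A_F^0$, and $d(C)=d_F$. Each admissible wall arises from exactly one pair $(\beta,N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:iff}}
Take $G=T\rtimes\{1,\tet\}$ and compute the trace of $\tet$ in Theorem~\ref{T:group}. Since $\tet=-1$ on $\grt$, the left hand side gives $(1+t^2)^{-k}\chi_\tet(H^*(M))$.

On the right only invariant walls contribute. If $\tet F=F$, then $\mu(F)=-\mu(F)$. Hence $\beta_F=0$, the wall is admissible, $d_F=0$ and $A_F^0=A_F$. The differential of $\tet$ takes the normal weight space of $a$ at $x$ to that of $-a$ at $\tet(x)$. As $F$ is connected, $A_F=(\pm a_1,\dots,\pm a_c)$ with $c=c_F$. Every generator of $J(A_F)$ is divisible by $a_1\cdots a_c$, and for generic $\xi$ it equals this product up to sign. So the ideal is principal and
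\[
 \chi_\tet\big(J(A_F)\big)=(-t^2)^{c_F}(1+t^2)^{-\dim T_F}.
\]
This proves \eqref{E:main}.

The term of $F$ in \eqref{E:main} begins with $(-t^2)^{c_F}$. Let $c$ be the least value of $c_F$ for $F\ne M$. Then the sum of the terms with $F\neq M$ begins with a positive multiple of $(-t^2)^c$, which proves the corollary.\hfill$\square$

\section{Examples and applications}\label{S:Ex}

In this section we write $q=t^2$.

\subsection{The character on the reduction}
Apply Theorem~\ref{T:main} to each invariant wall $F$, with the torus $T/T_F$, and multiply by $(-q)^{c_F}$. M\"obius inversion on the poset of invariant walls gives
\begin{equation}\label{E:inv}
 (1+q)^k\chi_\tet\big(IH^*(M_0)\big)=\sum_{\tet F=F}\mathrm{m}(F,M)\,(-q)^{c_F}\chi_\tet\big(H^*(F)\big),
\end{equation}
where $\mathrm m$ is the M\"obius function. The right hand side involves only the ordinary cohomology of smooth manifolds.

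\subsection{The variety of complete flags}
Let $M$ be the manifold of Hermitian $p\times p$ matrices with a fixed simple spectrum symmetric about $0$, and let $\tet(X)=-X^t$, as in \cite[\S3.6]{AB}. Let $T$ be the full diagonal torus modulo scalars, so that $k=p-1$.

The ring $H^*(M)$ is the quotient of $\CC[x_1,\dots,x_p]$ by the elementary symmetric functions, and $\tet^*x_i=-x_{p+1-i}$. Therefore $\chi_\tet(H^*(M))$ equals
\[
 \phi_p=\frac{\prod_{i=1}^p\big(1-(-q)^i\big)}{(1-q)^{\lfloor p/2\rfloor}(1+q)^{\lceil p/2\rceil}}.
\]
In particular $\phi_3=1+q^3$ is not divisible by $(1+q)^2$. So no finite-dimensional substitute for $H^*(M_0)$ can make \eqref{E:AB} true here.

A wall is given by a partition of $\{1,\dots,p\}$ into blocks, together with a distribution of the eigenvalues among the blocks. It is invariant when the spectrum of every block is symmetric. The walls containing a wall with $l$ blocks form a partition lattice, so $\mathrm m(F,M)=(-1)^{l-1}(l-1)!$. Now \eqref{E:inv} reads
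\[
 \chi_\tet\big(IH^*(M_0)\big)=\frac{p!\,\lfloor p/2\rfloor!}{(1+q)^{p-1}}
 \sum\frac{(-1)^{l-1}}{l}\,(-q)^{\frac12\sum_{i<j}p_ip_j}\prod_{i=1}^l\frac{\phi_{p_i}}{p_i!\,\lfloor p_i/2\rfloor!}.
\]
The sum is over the compositions $p=p_1+\dots+p_l$ with at most one odd part. For $p=3$ we get $1+q$, and for $p=4$ we get $1-2q-2q^2+q^3$.

\subsection{Failure of the inequalities in each degree}
Let $M=Sp(3)/U(3)$ be the coadjoint orbit whose moment polytope, for the maximal torus, is the cube $[-1,1]^3$. The quaternionic scalar matrix $j$ acts on $M$ as an involution $\tet$ which inverts this torus. Choose a rational plane $\grt\subset\RR^3$ such that no non-zero vector of $\grt$ lies on two root hyperplanes, and such that the line $\grt^\perp$ misses the edges of the cube and the diagonals of its facets.

The stabilizer in the Weyl group of a non-zero $\xi\in\grt$ has order at most $2$. Hence each component of the zero set of $\xi$ is mapped onto a vertex, an edge or a diagonal of a facet. So $0$ is a regular value for the two-dimensional torus $T=\exp\grt$. However, $b_2(M)=1<\binom21$. Thus Theorem~\ref{T:bound} cannot be refined to $b_{2i}\ge\binom ki$.

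\subsection{Symmetries of higher order}
In the setting of \ref{SS:group}, suppose that $g\in G$ fixes no non-zero vector of $\grt$. For a $g$-invariant wall the barycenter of $\mu(F)$ is $0$. So Theorem~\ref{T:group} gives
\[
 \chi_g\big(H^*(M)\big)=\det(1-qg|_\grt)\sum_{gF=F}\chi_g\big(J(A_F)\big)\,\chi_g\big(IH^*(F_0)\big).
\]
For example, let a two-dimensional torus act on $\CC P^3$ with weights $0,a,b,-a-b$, where $a,b$ are independent, and let $g$ permute the last three coordinates cyclically. Then $M_0=\CC P^1$. The only invariant wall besides $M$ is a point, and its ideal is $(a,b)$. With $\delta=1+q+q^2$ the formula becomes $1+q+q^2+q^3=\delta(1+q)+(1-\delta)$.

\section{Proof of Proposition~\ref{P:zero}}\label{S:zero}

\subsection{Local models}
Put $Z=\mu^{-1}(0)$. Let $x\in Z$ have the stabilizer $K\subset T$. By the local normal form (cf.\ \cite[\S2]{SL}), near the orbit of $x$ we may identify $M$ with $T\times_K(\grk^\perp\times V)$. Here $V$ is a unitary representation of $K$, which we diagonalize, and
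\[
 \mu[s,\eta,v]=\eta+\mu_V(v),\qquad \mu_V(v)=\tfrac12\sum|v_i|^2a_i .
\]
Thus $M_0$ is locally $\mu_V^{-1}(0)/K$. This space is homeomorphic to the affine variety $V\git K_\CC$. Moreover, there is an equivariant deformation retraction of $V$ onto $\mu_V^{-1}(0)$ which preserves the fibers of $V\to V\git K_\CC$, cf.\ \cite{Neeman,Schwarz}.

We stratify $M_0$ by the connected components of the orbit types \cite{SL}. The strata are manifolds of even dimension, and in the local models they are algebraic. The stratum through the origin is $V^K$, and it is a direct factor of the model.

We use the middle perversity on $M_0$, cf.\ \cite[\S2.1]{BBD}. For a local system $\calL$ on a stratum $\Sigma$ of dimension $2e$, let $IC(\Sigma,\calL)$ be the intermediate extension of $\calL[e]$. Call a complex \emph{split} if it is a finite direct sum of shifts of such objects.

There are no non-zero morphisms between intermediate extensions from different strata. So the decomposition of a split perverse sheaf according to the strata is unique and functorial. Since morphisms of perverse sheaves glue, a perverse sheaf which is locally split is split. Also, a direct summand $\mathcal K$ of a split complex is split. Indeed, its perverse cohomology sheaves are split, and composing the splitting of the larger complex with the inclusion and the projection gives an isomorphism $\bigoplus\pH^l(\mathcal K)[-l]\to\mathcal K$.

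Let $\calC$ be the derived direct image of the constant sheaf under $EG\times_TZ\to M_0$. Its hypercohomology is $H^*_T(Z)$. On a stratum with stabilizer $K$, the sheaf $\calH^j(\calC)$ is the constant sheaf $H^j(BK)=\CC[\grk]^j$, a quotient of the constant sheaf $\CC[\grt]^j$.

\begin{Lem}\label{L:split}
Every perverse truncation ${}^p\tau_{\le l}\,\calC$ is split.
\end{Lem}

\begin{proof}
Following the idea of \cite{Kinjo}, we add a circle and a large representation. Put $\hat T=T\times S^1$. Choose weights $b_0,\dots,b_k$ which form a basis of $\hat\grt^*$ and restrict to the weight $1$ of $S^1$. Let $W$ be the representation in which each $b_j$ has multiplicity $m$. Let $\hat\mu$ be the moment map of $\hat M=M\times W$, the circle acting trivially on $M$. Then $\hat\mu^{-1}(0)=Z\times\{0\}$. The reduction is again $M_0$, and the corresponding complex $\hat\calC=\calC\otimes H^*(BS^1)$ has $\calC$ as a direct summand.

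The local models of $\hat M$ along $Z$ are given by $\hat K=K\times S^1$ and $\hat V=V\oplus W$. There are finitely many of them. Choose a combination $\gamma$ of the $b_j$ with positive integer coefficients such that, in every model, $\bar\gamma=\gamma|_{\hat\grk}$ lies in no proper subspace spanned by weights of $\hat V$. Put $X=\hat\mu^{-1}(\RR_{>0}\gamma)$. Let $\Psi$ be the restriction to $M_0$ of the derived direct image of the constant sheaf under $E\hat T\times_{\hat T}X\to\hat M/\hat T$. With $\hat M$ in place of $X$ the same construction gives $\hat\calC$, as one sees on stalks. Hence we have morphisms
\[
 \hat\calC\to\Psi,\qquad \gamma:\Psi\to\Psi[2],
\]
the second being the product with $\gamma\in H^2(B\hat T)$.

Let us compute $\Psi$ in a local model. Let $U\subset\hat V$ consist of the vectors $v$ such that $\bar\gamma$ lies in the cone spanned by the weights of the non-zero coordinates of $v$. This is the semistable set for $\gamma$, and by the choice of $\gamma$ its points have finite stabilizers. By geometric invariant theory (cf.\ \cite{King}), $P=U/\hat K_\CC$ is a variety with finite quotient singularities, homeomorphic to $\mu_{\hat V}^{-1}(\lambda\bar\gamma)/\hat K$ for every $\lambda>0$. The natural map
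\[
 \rho:P\to Y:=\hat V\git\hat K_\CC=V\git K_\CC
\]
is projective, and $\gamma$ defines, up to sign, a relatively ample class. The number $h=\dim_\CC P=\frac12\dim\hat M-k-1$ does not depend on the model.

Consider the map
\[
 \mu_{\hat V}^{-1}(\RR_{\ge0}\bar\gamma)/\hat K\ \longrightarrow\ [0,\infty)\times Y
\]
which sends a vector $v$ with $\mu_{\hat V}(v)=\lambda\bar\gamma$ to the pair formed by $\lambda$ and the image of $v$ in $Y$. It is weighted homogeneous and only $0$ goes to the vertex, so it is proper. Over $\{0\}\times Y$ it is a homeomorphism. Over $(0,\infty)\times Y$ it is identified with $\mathrm{id}\times\rho$. Proper base change now gives a local isomorphism $\Psi\simeq R\rho_*\CC_P$ compatible with $\gamma$.

This description is a product along $V^K$. So the cohomology sheaves of $\Psi$ are locally constant on the strata, and by homogeneity the same is true for $R\rho_*\CC_P$ on the whole of $Y$. By \cite[Th.~6.2.5 and 6.2.10]{BBD}, the perverse sheaves $\pH^l(R\rho_*\CC_P)$ are semisimple, and $\gamma^i:\pH^{h-i}\to\pH^{h+i}$ is an isomorphism for all $i\geq0$. Their simple summands, being constructible for our strata, are intermediate extensions from strata. Hence each $\pH^l(\Psi)$ is locally split, and so split. The maps $\gamma^i:\pH^{h-i}(\Psi)\to\pH^{h+i}(\Psi)$ are globally defined isomorphisms. By Deligne's criterion \cite{Deligne} this implies $\Psi\simeq\bigoplus\pH^l(\Psi)[-l]$. Thus $\Psi$ is split.

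Since the model is conical, the stalk of $\hat\calC\to\Psi$ at the origin is the natural map $H^*(B\hat K)\to H^*(P)=H^*_{\hat K}(U)$. The set $U$ contains every vector whose components in all the $k+1$ weight spaces of $W$ are non-zero. So its complement has complex codimension at least $m$, and the map is bijective in degrees $\le2m-2$. The cone of $\hat\calC\to\Psi$ therefore lies in $D^{\ge2m-2}\subset{}^pD^{\ge2m-2}$. For $2m\ge l+3$ we get ${}^p\tau_{\le l}\,\hat\calC\simeq{}^p\tau_{\le l}\Psi$, and ${}^p\tau_{\le l}\,\calC$ is a summand of this split complex.
\end{proof}

The next lemma will identify the local systems. The use of a power map to separate weights is a standard device, cf.\ \cite{Totaro}.

\begin{Lem}\label{L:ideal}
Let $V$ be a unitary representation of a torus $S$ with the list of weights $A=(a_i)$, and let $Z_V=\mu_V^{-1}(0)$. Then the image of $H^*_S(Z_V,Z_V\setminus0)$ in $H^*_S(Z_V)=\CC[\grs]$ is $J(A)$.
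\end{Lem}

\begin{proof}
Using the retraction, we replace the pair by $(V,V\setminus\calN)$, where $\calN$ is the fiber of $V\to V\git S_\CC$ through $0$. For a set $I$ of indices, let $V_I$ be the coordinate subspace and $O_I=(\CC^*)^I\subset V_I$. By the Hilbert--Mumford criterion, $\calN$ is the union of the $V_I$ with $I=\{i: a_i(\xi)>0\}$, $\xi\in\grs$. The Thom class of $V_I$ has the image $\prod_{i\notin I}a_i$. Thus it is enough to show that, for any union $\calN$ of coordinate subspaces, the image of $H_S^*(V,V\setminus\calN)$ is generated by the images of the Thom classes of the $V_I\subset\calN$.

Squaring the coordinates of $V$ and the elements of $S$ defines an operator $\phi$ on all these cohomology groups. Call a class of degree $2j$ \emph{pure} if it lies in the generalized eigenspace of $\phi$ with the eigenvalue $2^j$. Passing to pure parts is exact. All homogeneous elements of $\CC[\grs]$ and all Thom classes are pure. So it suffices to prove that the Thom classes generate the pure part of $H^*_S(V,V\setminus\calN)$ over $\CC[\grs]$.

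We use induction on the number of the sets $O_I$ in $\calN$. Take a maximal $V_I\subset\calN$, of codimension $c$, and put $\calN'=\calN\setminus O_I$. There is an exact sequence
\[
 H^*_S(V,V\setminus\calN')\to H^*_S(V,V\setminus\calN)\to H^{*-2c}_S(O_I),
\]
in which $\phi$ acts on the last term with an extra factor $2^c$. By the Leray--Hirsch theorem, the ring $H^*_S(O_I)$ is generated by the linear forms on $\grs$ and by $H^1((S^1)^I/S)$. All these generators are multiplied by $2$ under $\phi$. A product of $j$ generators of the first kind and $i$ of the second has total degree $2(c+j)+i$ and eigenvalue $2^{c+j+i}$, so it is pure only for $i=0$. Hence, after subtracting a multiple of the Thom class of $V_I$, a pure class comes from $\calN'$.
\end{proof}

\subsection{The local systems}
By Lemma~\ref{L:split} we can write
\[
 \pH^l(\calC)=\bigoplus_\Sigma IC\big(\Sigma,\calL_\Sigma^{\,l-e}\big),\qquad 2e=\dim\Sigma .
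\]
Let $i$ be the inclusion of $\Sigma$ into an open set in which it is closed. Apply $\pH^{j+e}$ to the morphisms $i_*i^!\calC\to\calC\to i_*i^*\calC$. We get
\[
 i_*\calH^j(i^!\calC)[e]\ \to\ \pH^{j+e}(\calC)\ \to\ i_*\calH^j(i^*\calC)[e].
\]
Both arrows have zero components for the summands attached to the other strata. Since the truncations of $\calC$ are split, the first arrow maps onto the summand attached to $\Sigma$, and the second is injective on it. So, as in \cite{dCM}, there is a canonical isomorphism
\[
 \calL^j_\Sigma\ \simeq\ \operatorname{Im}\big(\calH^j(i^!\calC)\to\calH^j(i^*\calC)\big).
\]

Take the local model at a point of $\Sigma$. Write $V=V^K\oplus V'$, and let $S$ be the identity component of $K$. The stalk of the last map is $H^j_K(Z_{V'},Z_{V'}\setminus0)\to H^j(BK)$. The finite group $K/S$ acts trivially on $H^*(BS)$, so by averaging the image does not change if we replace $K$ by $S$. By Lemma~\ref{L:ideal}, $\calL^*_\Sigma$ is the constant subsheaf $J(A)\subset\CC[\grs]$, where $A$ lists the weights of $S$ on $V'$. All these identifications are compatible with $\Gamma$.

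\subsection{The strata which contribute. End of the proof}
If $A$ contains the zero weight, then $J(A)=0$. So we need only consider the strata with $V^K=V^S$. Let $\Sigma$ be one of them, and let $F$ be the component of $M^S$ which contains its preimage. The local model shows that $T_F=S$, that $A=A_F$, that $0$ is in the relative interior of $\mu(F)$, and that $\Sigma$ is open in $F_0$. By \cite[Th.~5.9]{SL} the space $F_0$ has only one open stratum, which is connected and dense. Hence $F$ determines $\Sigma$, the closure of $\Sigma$ is $F_0$, and $IH^0(F_0)=\CC$.

Conversely, let $0$ be in the relative interior of $\mu(F)$. Take the local model at any $x\in F\cap Z$. Suppose that $\xi\in\grk$ is non-negative on all the weights of $V^{T_F}$. Then $\langle\mu,\xi\rangle|_F$ has a local minimum at $x$. This minimum is global \cite{Atiyah}, so the function vanishes on $F$ and $\xi\in\grt_F$. It follows that these weights have the common kernel $\grt_F$ and satisfy a linear relation with all coefficients positive. So $\mu_V$ vanishes at some small $v\in V^{T_F}$ whose coordinates in $V^{T_F}$ are all non-zero. The stabilizer of $v$ has the identity component $T_F$ and acts trivially on $F$. Thus the stratum of $v$ is of the type considered, and its wall is $F$.

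We have obtained $\Gamma$-equivariant isomorphisms
\[
 H^p\big(M_0,\pH^l(\calC)\big)\ \simeq\ \bigoplus_F J(A_F)^{l-e_F}\otimes IH^{p+e_F}(F_0),\qquad 2e_F=\dim F_0 .
\]
By Lemma~\ref{L:split} these are the graded pieces of the perverse filtration on $H_T^{p+l}(Z)$. The filtration is $\Gamma$-invariant, and it splits because $\Gamma$ is finite.\hfill$\square$

\section{The involution modulo two and proof of Theorem~\ref{T:bound}}\label{S:bound}

We return to the setting of \ref{SS:setting} and assume that $\tet$ is wall-free.

\subsection{Elimination of finite stabilizers}
Among the $\tet$-invariant connected components of the sets $M^K$, where $K\subset T$ is a closed subgroup, choose a component $N$ of the least dimension. It is a compact $T$-invariant symplectic submanifold, and $N^T$ is a union of components of $M^T$. A generic component of the moment map is a perfect Morse--Bott function with even indices. Therefore
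\begin{equation}\label{E:NM}
 \bev(M)=\bev(M^T)\ \ge\ \bev(N^T)=\bev(N),
\end{equation}
with equality only if $M^T=N^T$.

If a subtorus acts trivially on $N$, then the component of its fixed set containing $N$ is an invariant wall. This wall is $M$, so the subtorus is trivial. Thus the action on $N$ has finite kernel. While working with $N$ we divide $T$ by this kernel, which does not change $k$. The minimality of $N$ then gives
\begin{equation}\label{E:free}
 \text{$\tet$ preserves no component of $N^K$, for every closed subgroup $K\ne1$ of $T$.}
\end{equation}

\subsection{A differential module}
Let $\Lambda=\ZZ_{(2)}$ be the ring of rational numbers with odd denominators, and write $H^*(BT;\Lambda)=\Lambda[x_1,\dots,x_k]$. We use the following result \cite[Th.~1.3(1)]{BP}. For a Hamiltonian torus action on a compact symplectic manifold $N$ and any commutative ring $\Lambda$, the Leray spectral sequence of $ET\times_TN\to BT$ degenerates, and
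\[
 H^*_T(N;\Lambda)\simeq H^*(N;\Lambda)\otimes_\Lambda H^*(BT;\Lambda)
\]
as modules over $H^*(BT;\Lambda)$.

Let $L$ and $L_T$ be the quotients of $H^{\rm ev}(N;\Lambda)$ and $H_T^{\rm ev}(N;\Lambda)$ by their $\Lambda$-torsion. Then $L_T$ is a free $\Lambda[x]$-module of rank $b:=\bev(N)$. The restriction $L_T/(x)L_T\to L$ is onto, and it is bijective by comparison of ranks. Put
\[
 R=\FF_2[x_1,\dots,x_k],\qquad \grm=(x_1,\dots,x_k),\qquad D=L_T/2L_T .
\]
Thus $D$ is a commutative graded $R$-algebra, free of rank $b$, with $D^0=\FF_2$ and $\bar D:=D/\grm D=L/2L$. Since $\tet x_i=-x_i$, the action of $\tet$ on $D$ is $R$-linear. Hence
\[
 d=1+\tet
\]
is an $R$-linear operator of degree $0$ with $d^2=0$. Let $H(D)=\ker d/\operatorname{Im}d$.

\begin{Lem}\label{L:finite}
The space $H(D)$ is non-zero and finite-dimensional.
\end{Lem}

\begin{proof}
The class of $1$ is non-zero, because $d=0$ on $D^0$. It remains to show that $H(D)_{\mathfrak p}=0$ for every prime ideal $\mathfrak p\ne\grm$ of $R$.

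Let $\mathfrak P\subset\Lambda[x]$ be the preimage of $\mathfrak p$. It is $\tet$-invariant. We regard the characters of $T$ as integral linear forms in $x$. Those lying in $\mathfrak P$ form a proper subgroup, so they are exactly the characters trivial on some closed subgroup $K\ne1$. If the stabilizer of a point does not contain $K$, then some character outside $\mathfrak P$ is trivial on this stabilizer, and so annihilates the equivariant cohomology of the orbit. By the localization theorem \cite[\S3.1]{AP},
\[
 H^{\rm ev}_T(N;\Lambda)_{\mathfrak P}\simeq H^{\rm ev}_T(N^K;\Lambda)_{\mathfrak P}.
\]
By \eqref{E:free}, $\tet$ interchanges the components of $N^K$ in pairs. Choosing one component from each pair, we get a class $w$ with $w+\tet w=1$. Consider its image in $D_{\mathfrak p}$. For every cycle $y\in D_{\mathfrak p}$ we have $y=d(wy)$.
\end{proof}

Choose a homogeneous basis $e_1,\dots,e_b$ of $D$, ordered by degree. The matrix of $d$ is block triangular, and its diagonal blocks are constant matrices with zero square. Changing the basis within each degree, we may assume that
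\begin{equation}\label{E:flag}
 de_j=\sum_{i<j}d_{ij}e_i .
\end{equation}
Endow $D\otimes D=D\otimes_RD$ with the differential $\partial=d\otimes1+1\otimes d$. The next lemma, and the way it is used in \ref{SS:ineq}, are due to VandeBogert \cite{V}. We include a short form of his argument for our graded case.

\begin{Lem}\label{L:V}
$\dim H(D\otimes D)\ge2^k\dim H(D)$.
\end{Lem}

\begin{proof}
Let $\tau$ be the transposition of the factors and $\delta=1+\tau$. For a variable $s$, the operator $\delta+s\partial$ is a differential. In each degree its rank over $\FF_2(s)$ is at least the rank of $\partial$. So it suffices to show that its homology over $\FF_2(s)$ has dimension $2^k\dim H(D)$. This is the dimension of the last page of the Bockstein spectral sequence with respect to $s$, which is a spectral sequence of $R$-modules.

The first page is the homology of $\delta$. It is free on the elements $e_i\otimes e_i$, and $r\otimes y\mapsto r\,(y\otimes y)$ identifies it with the pull-back $\Phi^*D$ of $D$ by the Frobenius map $\Phi:R\to R$. The identity
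\[
 (\delta+s\partial)(y\otimes y+s\,dy\otimes y)=s^2\,dy\otimes dy
\]
shows that the first differential vanishes and that the second is $\Phi^*d$. The ring $R$ is free of rank $2^k$ over $\Phi(R)$. Hence the third page is $\Phi^*H(D)$, of dimension $2^k\dim H(D)$. It is generated by the elements $y\otimes y$ with $dy=0$. These are cycles for $\delta+s\partial$, so all the further differentials vanish.
\end{proof}

\subsection{Proof of the inequality}\label{SS:ineq}
Let $D_j$ be the span of $e_1,\dots,e_j$. By \eqref{E:flag} there are exact sequences of differential modules
\[
 0\to D_{j-1}\otimes D\to D_j\otimes D\to D\to0 .
\]
They give $\dim H(D\otimes D)\le b\dim H(D)$, with equality only if all the maps $H(D_j\otimes D)\to H(D)$ are onto. Lemmas~\ref{L:finite} and \ref{L:V} imply $b\ge2^k$, and \eqref{E:NM} yields $\bev(M)\ge2^k$. If the fixed points are finite in number, this number is $\bev(M)$.

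A product of $k$ spheres has $\bev=2^k$. For the converse, assume from now on that $\bev(M)=2^k$. Then $b=2^k$ and $M^T=N^T$.

\begin{Lem}\label{L:exterior}
The involution acts trivially on $\bar D$, and $\bar D\simeq\FF_2[u_1,\dots,u_k]/(u_1^2,\dots,u_k^2)$ as an algebra.
\end{Lem}

\begin{proof}
The maps $H(D_j\otimes D)\to H(D)$ are now onto. Lifting the class of $1$, we find homogeneous cycles $\sum_{i\le j}e_i\otimes y_{ij}$ with $y_{jj}=1$. Put $Y=(y_{ij})$ and $\Delta=(d_{ij})$. The matrix $Y$ is unitriangular, and the cycle condition reads
\begin{equation}\label{E:Y}
 dY=\Delta Y,
\end{equation}
where $d$ is applied to each entry. Let $\eps$ be the projection of $D$, or of $\bar D$, onto degree $0$. Since $\eps d=0$, \eqref{E:Y} gives $\eps(\Delta)=0$. So the ideal $I\subset R$ generated by the $d_{ij}$ lies in $\grm$, which is the first assertion.

If $f\in R$ and $f\cdot1$ is a boundary, then $f\cdot1\in ID$, so $f\in I$. By Lemma~\ref{L:finite}, $I$ has finite codimension. Hence a minimal system $f_1,\dots,f_m$ of its homogeneous generators has $m\ge k$. The operator $d$ induces a map
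\[
 \bar D\to ID/\grm ID=(I/\grm I)\otimes\bar D,\qquad y\mapsto\sum_a f_a\otimes\nabla_ay .
\]
We have $d(yz)=dy\cdot z+y\cdot dz+dy\cdot dz$, and the last term lies in $\grm ID$. So each $\nabla_a$ is a derivation of $\bar D$.

The matrices $\Delta_a$ of these derivations satisfy $\Delta\equiv\sum f_a\Delta_a$ modulo $\grm I$. They are linearly independent, because the entries of $\Delta$ span $I/\grm I$. From \eqref{E:Y} we get $\eps\nabla_a(Y)=\Delta_a\,\eps(Y)$. Therefore the functionals $\eps\nabla_a$ on $\bar D$ are linearly independent. They vanish on $1$, so we can choose $u_1,\dots,u_m\in\ker\eps$ dual to them.

For $P\subset\{1,\dots,m\}$ let $u_P$ and $\nabla_P$ be the corresponding products, taken in increasing order. If $|P|\le|Q|$, the Leibniz rule shows that $\eps\nabla_Pu_Q$ is $1$ for $P=Q$ and $0$ otherwise. Hence the $2^m$ elements $u_Q$ are linearly independent, and so are the functionals $\eps\nabla_P$. As $\dim\bar D=2^k$ and $m\ge k$, we have $m=k$ and both families are bases. Finally, derivations kill squares in characteristic $2$. So all the $\eps\nabla_P$ vanish on $u_a^2$, and $u_a^2=0$.
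\end{proof}

\begin{Lem}\label{L:spheres}
The $T$-manifold $N$ is a product of $k$ two-spheres.
\end{Lem}

\begin{proof}
Since $\tet$ is trivial on $L/2L$, the projectors $(1\pm\tet)/2$ preserve $L$. So we can choose homogeneous eigenvectors $v_1,\dots,v_k\in L$ whose images form a basis of $\ker\eps/(\ker\eps)^2$ in $\bar D$. Let $2n_a>0$ be their degrees and $\sigma_a=\pm1$ their eigenvalues. By Lemma~\ref{L:exterior}, the images generate $\bar D$ and have zero squares. Hence the $2^k$ square-free monomials in the $v_a$ form a basis of $L$. The even part of $\chi_\tet(H^*(N))$ is therefore
\[
 \prod_{a=1}^k(1+\sigma_aq^{n_a}),\qquad q=t^2 .
\]
By \eqref{E:free} and Theorem~\ref{T:main} it is divisible by $(1+q)^k$. Each factor has only simple zeros, so each vanishes at $q=-1$. Thus $\sigma_a=1$ when $n_a=1$, and $\sigma_a=-1$ when $n_a=2$.

Let $v_1,\dots,v_p$ be the generators of degree $2$. We see that the $\tet$-invariant part of $L$ in degree $4$ has the basis $v_iv_j$, $i<j\le p$. For $a\le p$ the element $v_a^2$ is invariant and lies in $2L$. So it is twice a $\Lambda$-linear combination of these products.

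Let $B\subset L$ be the span of the monomials of degree $p+1$ in $v_1,\dots,v_p$. Each of them contains a square. Hence $B=2B$, and $B=0$ by Nakayama's lemma. It follows that $[\omega]^{p+1}=0$ on $N$, so $\dim N\le2p\le2k$. On the other hand $\dim N\ge2k$, since the action is effective and Hamiltonian.

Thus $N$ is toric and $b_2(N)=k$. Its moment polytope has $b_2(N)+k=2k$ facets and is centrally symmetric, so it is a parallelepiped. The lemma follows from Delzant's classification \cite{Delzant}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T:bound}}
It remains to show that $M=N$. Since $M^T=N^T$, the moment map identifies the fixed points of $M$ with the vertices of the parallelepiped $\mu(N)$, and $\tet$ sends each vertex to the opposite one.

Suppose that $M\ne N$. Take a fixed point $x$ and a weight $a$ of $T_xM/T_xN$. It is non-zero, because $x$ is an isolated fixed point. Let $F$ be the wall through $x$ fixed by the identity component of $\ker a$. The segment $\mu(F)$ contains at most two vertices. So $F$ has exactly two fixed points $x,x'$. Its total Betti number is then $2$, and being symplectic it is a two-sphere. In particular $a$ is not proportional to a weight of $T_xN$. Hence the vertices $\mu(x)$ and $\mu(x')$ differ in $j\ge2$ coordinates.

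We can join $x'$ to $\tet(x)$ by $k-j$ spheres lying over edges of $\mu(N)$. Together with $F$ they form a chain of at most $k-1$ invariant spheres from $x$ to $\tet(x)$. Some circle in $T$ fixes this chain pointwise. The component of its fixed set through $x$ contains $\tet(x)$, so it is an invariant wall different from $M$. This contradicts the assumption that $\tet$ is wall-free.\hfill$\square$

\end{document}
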